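\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{AssI}{Assumption I}
\newtheorem*{AssW}{Assumption W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bt}{\mathbf t}
\newcommand{\be}{\mathbf e}
\newcommand{\bo}{\mathbf 0}
\newcommand{\D}{\mathrm d}
\newcommand{\cK}{\mathcal K}
\newcommand{\jx}{\langle x\rangle}

\title{The optimal black box for high-dimensional two-point functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duminil-Copin, Markar, Panis and Slade showed that two inequalities, with an error term below a threshold $\delta(\varepsilon)$, force a two-point function on $\Z^d$ to decay at least as fast as $|x|^{-d+2+\varepsilon}e^{-c|x|/\xi}$. They asked whether $\varepsilon$ can be taken to be zero. We show that it cannot, and we find the optimal bound. It holds whenever the error is at most $1/100$, needs only differential inequalities, and is sharp for each family of functions that satisfies the hypotheses. The best $\varepsilon$ has the order of the error. We then give a further hypothesis under which $\varepsilon=0$ and $\nu=\frac12$, and the two-point function has exact Gaussian asymptotics. We verify it for $d>4$ for the spread-out Ising and XY models, and at arbitrary coupling for the spread-out $|\varphi|^4$ model (one or two components) and continuous-time weakly self-avoiding walk.
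\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Background and motivation}

Above the upper critical dimension, the two-point function $G_\beta$ of a lattice model is expected to resemble the Green function of a killed random walk. It should decay like $|x|^{-(d-2)}$ up to the correlation length $\xi$ and exponentially beyond it, and $\xi$ should diverge like $(\beta_c-\beta)^{-1/2}$. In terms of critical exponents, $\eta=0$ and $\nu=\frac12$.

Duminil-Copin, Markar, Panis and Slade \cite{DMPS} recently gave a model-independent ``black box'' which comes close to this picture. From two inequalities shared by self-avoiding walk, percolation, spin systems and lattice trees, they derived an upper bound with the power $d-2-\varepsilon$, and showed that $\nu$ is close to $\frac12$. They left open whether their theorem holds with $\varepsilon=0$.

We settle this question in three steps.
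\begin{itemize}
\item We determine the best upper bound that the inequalities imply (Theorem~\ref{thm:main}).
\item We show that the inequalities are compatible with $\eta<0$ and $\nu<\frac12$, however small their error term (Theorem~\ref{thm:counter}). So the answer is negative.
\item We identify a further property, shared by the spin models, which gives $\varepsilon=0$ and exact asymptotics (Theorems~\ref{thm:walk} and~\ref{thm:models}).
\end{itemize}

\subsection{Main results: the black box}

We use the setting of \cite{DMPS}. Let $|x|$ be the supremum norm and $|x|_2$ the Euclidean norm. A function on $\Z^d$ is \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates. We write $m_2(f)=\sum_x|x|_2^2f(x)$ and $\hat f(k)=\sum_xf(x)e^{ik\cdot x}$.

\begin{Def}
Let $c_0\in(0,1]$. A symmetric probability distribution $J$ on $\Z^d$ with $J_0=0$ is \emph{admissible} if its range $R=\max\{|x|:J_x>0\}$ is finite and, with $\sigma^2=m_2(J)$,
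\[
c_0R\le\sigma,\qquad \max_xJ_x\le c_0^{-1}R^{-d}.
\]
We set $\jx=\sigma\vee|x|$. Note that $1\le\sigma\le\sqrt d\,R$.
\end{Def}

\begin{Def}
The class $\mathcal G$ consists of the families $(G_\beta)$ of symmetric functions $\Z^d\to[0,\infty]$ with $G_0=\delta_0$ and the following properties, for some $\beta_c\in(0,\infty]$. For $\beta\in[0,\beta_c)$, $G_\beta(x)$ is finite, decays exponentially in $x$, and is non-decreasing and differentiable in $\beta$. If $\beta_c<\infty$, then $G_{\beta_c}=\lim_{\beta\uparrow\beta_c}G_\beta$.
\end{Def}

\begin{AssI}
The kernel $J$ is admissible, $G\in\mathcal G$, and for $0\le\beta'\le\beta<\beta_c$,
\begin{align}
G_\beta&\le G_{\beta'}+(\beta-\beta')\,G_{\beta'}*J*G_\beta,\tag{I.1}\label{I1}\\
\partial_\beta G_\beta&\ge G_\beta*(J-H_\beta)*G_\beta.\tag{I.2}\label{I2}
\end{align}
Here $H_\beta\ge0$ is even, decays exponentially, is pointwise continuous in $\beta$, and $H_0=0$.
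\end{AssI}

The finite-difference inequality \eqref{I1} implies
\begin{equation}
\partial_\beta G_\beta\le G_\beta*J*G_\beta.\tag{I.1$'$}\label{I1p}
\end{equation}
We write \emph{Assumption I$'$} for the weaker assumption in which \eqref{I1p} replaces \eqref{I1}. Let $F_\beta=J*G_\beta$, and define the susceptibility, the correlation length and the error term by
\[
\chi(\beta)=\|G_\beta\|_1,\qquad
\xi(\beta)^2=\frac{m_2(F_\beta)}{\chi(\beta)},\qquad
E(\beta)=\sup_{t\le\beta}\Big(\|H_t\|_1+\frac{m_2(H_t)}{\xi(t)^2}\Big).
\]
Let $E_*=\sup_{\beta<\beta_c}E(\beta)$. The main theorem of \cite[Theorem~1.5]{DMPS} says that for $d>2$ and $\varepsilon\in(0,1)$ there is $\delta=\delta(d,c_0,\varepsilon)>0$ such that, under Assumption~I and as long as $E(\beta)<\delta$,
\begin{equation}\label{eq:Beps}
G_\beta(x)\le\delta_0(x)+\frac{C}{\sigma^d}\Big(\frac{\sigma}{\jx}\Big)^{d-2-\varepsilon}e^{-c|x|/\xi(\beta)}\qquad(x\in\Z^d).
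\end{equation}
The proof there requires $\delta$ to be exponentially small in $1/\varepsilon$.

The optimal bound involves the susceptibility at scale $r\ge\sigma$, defined by
\[
\chi_\beta[r]=\max\{\chi(t):t\le\beta,\ \xi(t)\le r\}.
\]

\begin{Thm}[The optimal bound]\label{thm:main}
Let $d>2$. There are $c,C>0$, depending only on $(d,c_0)$, with the following property. Suppose that Assumption~\textup{I$'$} holds, that $\beta<\beta_c$, and that $E(\beta)\le\frac1{100}$. Then for all $x\in\Z^d$,
\begin{equation}\label{eq:main}
\big(G_\beta(x)-\delta_0(x)\big)\vee F_\beta(x)\le C\,\frac{\chi_\beta[\jx]}{\jx^d}\,e^{-c|x|/\xi(\beta)}.
\end{equation}
Conversely, for every $r\in[\sigma,\xi(\beta)]$,
\begin{equation}\label{eq:converse}
\max_{r/2\le|x|_2\le Cr}F_\beta(x)\ge c\,\frac{\chi_\beta[r]}{r^d}.
\end{equation}
\end{Thm}

\begin{Coro}\label{cor:main}
Let $d>2$ and suppose that Assumption~\textup{I$'$} holds.
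\begin{enumerate}
\item[(i)] If $E(\beta)\le\frac1{100}$, then \eqref{eq:Beps} holds with $\varepsilon=5E(\beta)$ and with $c,C$ depending only on $(d,c_0)$.
\item[(ii)] If $E_*\le\frac1{100}$, then $\beta_c<\infty$, and the following are equivalent, with constants that may depend on $J$ and $G$:
\textup{(a)} \eqref{eq:Beps} holds with $\varepsilon=0$ for all $\beta<\beta_c$;
\textup{(b)} $G_{\beta_c}(x)\le C\jx^{2-d}$ for all $x$;
\textup{(c)} $\chi(\beta)\le C\xi(\beta)^2$ for all $\beta<\beta_c$.
\end{enumerate}
\end{Coro}

Bounds that hold for all $\beta<\beta_c$ extend to $\beta_c$ by monotone limits. The next theorem answers the question of \cite{DMPS}.

\begin{Thm}[The loss is necessary]\label{thm:counter}
Let $d>2$, let $J$ be any admissible kernel, and let $\delta\in(0,1)$. There is a family $G\in\mathcal G$ which obeys Assumption~\textup{I}, with $\beta_c<\infty$, $\chi(\beta_c)=\infty$ and $E_*<\delta$, such that for all $r\ge\sigma$ and $\beta<\beta_c$,
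\[
\sum_{|x|_2\le r}G_{\beta_c}(x)\ge c\Big(\frac r\sigma\Big)^{2+\delta/100},\qquad
\xi(\beta)\le C\sigma(\beta_c-\beta)^{-1/(2+\delta/100)}.
\]
In particular, for $\varepsilon<\delta/100$ there are no constants with which \eqref{eq:Beps} holds for all $\beta<\beta_c$.
\end{Thm}

Thus, for $\delta\le\frac1{100}$, the best exponent $\varepsilon$ that follows from Assumption~I and $E_*<\delta$ lies in $[\delta/100,5\delta]$.

To reach $\varepsilon=0$ we must therefore know more about $G$. Let $\Lambda\subset\Z^d$ be finite and let $Z:[0,\infty)^\Lambda\to(0,\infty)$ be continuous. We call $\bt\in[0,\infty)^\Lambda$ an \emph{environment}, and write $\be_z$ for the unit vector at $z\in\Lambda$. Define
\begin{align}
\rho^{\bt}_z(s)&=\frac{Z(\bt+s\be_z)}{Z(\bt)},\nonumber\\
G^{\bt}(x,y)&=\sum_{n\ge0}\ \sum_{\substack{\gamma_0,\dots,\gamma_n\in\Lambda\\ \gamma_0=x,\ \gamma_n=y}}\ \prod_{i=1}^n\beta J_{\gamma_i-\gamma_{i-1}}\int_{[0,\infty)^{n+1}}\frac{Z(\bt+\sum_is_i\be_{\gamma_i})}{Z(\bt)}\,\D s_0\cdots\D s_n.\label{eq:Gt}
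\end{align}
So $\rho_z^\bt(s)$ is the weight for the walk to hold for time $s$ at $z$ in the environment $\bt$.

\begin{AssW}
There is $K\ge1$ with the following property. For each $\beta\in(0,\beta_c)$ there are finite sets $\Lambda_m\uparrow\Z^d$ and functions $Z_m$ as above, for which $G^{\bo}(x,y)\to G_\beta(y-x)$ as $m\to\infty$, and for all $m,\bt,\bt',x,y,z$,
\begin{gather}
G^{\bt}(x,y)\le2G_\beta(y-x),\tag{W.1}\label{W1}\\
\int_0^\infty\big|\rho_z^{\bt+\bt'}(s)-\rho_z^{\bt'}(s)\big|\,\D s\le K\sum_{a:\,t_a>0}W_\beta(z-a).\tag{W.2}\label{W2}
\end{gather}
Here $W_\beta=\delta_0+G_\beta\cdot(J+J*F_\beta)$.
\end{AssW}

Condition \eqref{W2} says that the environment at $a$ affects the walk at $z$ only through two lines from $a$ to $z$. Let $\mathbb S_\zeta=\sum_n\zeta^nP^{*n}$, where $P$ is the step distribution of simple random walk, and let $a_d=d\,\Gamma(\frac{d-2}2)/(2\pi^{d/2})$.

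\begin{Thm}[Mean-field behaviour with no loss]\label{thm:walk}
Let $d>4$. Suppose that Assumptions~\textup{I$'$} and~\textup{W} hold, with $E_*\le\frac1{100}$ and $\chi(\beta_c)=\infty$. There is $\sigma_0=\sigma_0(d,c_0,K)$ such that the following hold if $\sigma\ge\sigma_0$.
\begin{enumerate}
\item[(i)] With $c,C$ depending only on $(d,c_0)$, for all $\beta<\beta_c$ and $x\in\Z^d$,
\begin{gather*}
\frac{\sigma^2}{2(\beta_c-\beta)}\le\xi(\beta)^2\le\frac{3\sigma^2}{\beta_c-\beta},\\
G_\beta(x)\le\delta_0(x)+\frac{C}{\sigma^2\jx^{d-2}}\exp\Big(-c\sqrt{\beta_c-\beta}\,\frac{|x|}{\sigma}\Big).
\end{gather*}
\item[(ii)] Suppose also that
\begin{equation}\label{eq:aper}
1-\hat J(k)\ge c_0(\sigma^2|k|_2^2\wedge1)\qquad(k\in[-\pi,\pi]^d).
\end{equation}
Let $\xi_2^2=m_2(G_\beta)/\chi(\beta)$, $A_\beta=\chi(\beta)/(1+\xi_2^2)$ and $\zeta_\beta=\xi_2^2/(1+\xi_2^2)$. For every $s<2$, uniformly in $\beta\in[\frac12,\beta_c)$ and $x\ne0$,
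\begin{equation}\label{eq:scaling}
G_\beta(x)=A_\beta\,\mathbb S_{\zeta_\beta}(x)+O(|x|^{-(d-2+s)}).
\end{equation}
As $\beta\uparrow\beta_c$, $A_\beta$ converges to a limit $A=\sigma^{-2}(1+O(E_*+\sigma^{-d}))$, and
\begin{equation}\label{eq:critical}
G_{\beta_c}(x)=\frac{a_dA}{|x|_2^{d-2}}+O(|x|^{-(d-2+s)}).
\end{equation}
The constants in \eqref{eq:scaling}--\eqref{eq:critical} may depend on $J$, $K$ and $s$.
\end{enumerate}
\end{Thm}

The main term in \eqref{eq:scaling} is the multiple of a massive lattice Green function that has the same mass and variance as $G_\beta$.

\subsection{Application to statistical mechanical models}

\subsubsection{Results}

The models below are defined in Section~\ref{sec:app}. They are normalised so that $G_0=\delta_0$, and $J$ is uniform on $\{x:0<|x|\le R\}$.

\begin{Thm}\label{thm:models}
Let $d>4$. Fix one of the following: the Ising model; the XY model; the one- or two-component $|\varphi|^4$ model with any $\lambda>0$ and $\mu\in\mathbb R$; the continuous-time weakly self-avoiding walk with any $\lambda>0$. If $R$ is large enough, all conclusions of Theorem~\textup{\ref{thm:walk}} hold, with $A=\sigma^{-2}(1+O(R^{-d}))$.
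\end{Thm}

For the other models in \cite{DMPS}, condition (b) of Corollary~\ref{cor:main} is known \cite{HHS03,Sla22,BHH21}. Hence \eqref{eq:Beps} holds with $\varepsilon=0$ in each application made there.

We do not remove the small parameter $R^{-1}$. We also do not prove that $(\beta_c-\beta)\chi(\beta)$ converges; it is only known here to lie in $[1,1+O(R^{-d})]$.

\subsubsection{Related work}\label{sec:related}

\paragraph{The black box.} The effective random walk and Lemma~\ref{lem:int} are from \cite{DMPS}, and Lemma~\ref{lem:reg} is a new proof of their regularity estimate. The remainder of our proof of Theorem~\ref{thm:main} is different from theirs and has no bootstrap. Hierarchies of differential relations for moments also appear in Hutchcroft's work on long-range percolation \cite{Hut25}. Counting level sets of a characteristic function is a classical device in anti-concentration \cite{Hal77}.

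\paragraph{Lace expansion.} The critical asymptotics $G_{\beta_c}(x)\sim\mathrm{const}\,|x|_2^{2-d}$ were proved by Sakai for the spread-out Ising model \cite{Sak07,Sak22} and the weakly coupled one-component $\varphi^4$ model \cite{Sak15}. Brydges, Helmuth and Holmes \cite{BHH21} treated the two-component model and the continuous-time walk at weak coupling. Their paper is the closest to Section~\ref{sec:walk}, and the functions $G^\bt$ come from it. The proof of Theorem~\ref{thm:walk} is a lace expansion in the sense of \cite{BS85}. It discards the old environment at each stage, as the percolation expansion \cite{HS90} does; an operator form of the latter is given in \cite{BH26}. What we add is the bound \eqref{W2}, which is uniform in the coupling and so reaches the XY model. For the last step we use the deconvolution theorem of Liu and Slade \cite{LS24}. To our knowledge, Theorem~\ref{thm:models} is new for the XY model and at strong coupling, and its near-critical statements are new for the spread-out Ising model too.

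\paragraph{Near-critical bounds.} The bound \eqref{eq:Beps} with $\varepsilon=0$ is known by model-specific arguments for self-avoiding walk \cite{Sla23,Liu25,DPa}, percolation \cite{HMS23,DPb} and lattice trees \cite{LS25}. For the nearest-neighbour Ising and $\varphi^4$ models it follows from reflection positivity \cite{DPc}. A counterpart of \eqref{eq:scaling} for percolation is proved in \cite{BR26}.

\subsection{Guide to the paper}

Section~\ref{sec:main} proves Theorem~\ref{thm:main}. We bound a high convolution power of $F_\beta$ by Fourier analysis, and then return to $G_\beta$ by integrating \eqref{I1p} repeatedly. Section~\ref{sec:counter} constructs the family of Theorem~\ref{thm:counter}. Section~\ref{sec:walk} proves Theorem~\ref{thm:walk}, using convolution estimates from Appendix~\ref{app}. Section~\ref{sec:app} verifies Assumption~W for the models.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

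Fix $\beta<\beta_c$ with $E:=E(\beta)\le\frac1{100}$. In this section $t\in[0,\beta]$, we often omit $t$ from the notation, and constants depend only on $(d,c_0)$. The \emph{effective random walk} has step distribution $f=F_t/\chi(t)$.

Since $0\le\partial_tG_t\le G_\beta*J*G_\beta$, which decays exponentially, all sums below are Lipschitz in $t$ and can be differentiated term by term. A dot denotes $\chi^{-1}\partial_t$, the derivative in the variable $\tau=\int_0^t\chi$. We use repeatedly that $\dot v\le-av+b$ with $a>0$ implies $v\le v(0)\vee(b/a)$.

\subsection{Integration of differential inequalities}

Let $S=F*F-\partial_tF$. This function is symmetric, and $0\le S\le F*H*G$ by \eqref{I1p} and \eqref{I2}. Set
\[
\theta_0=\frac{\|S\|_1}{\chi^2},\qquad\theta_2=\frac{m_2(S)}{\chi^2\xi^2}.
\]

\begin{Lem}\label{lem:int}
We have $\theta_0\in[0,E]$, $\theta_2\in[0,2E]$, and
\begin{equation}\label{eq:flow}
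\frac{\dot\chi}{\chi}=1-\theta_0,\qquad\frac{2\dot\xi}{\xi}=1+\theta_0-\theta_2\in[1-2E,1+E].
\end{equation}
Hence $\xi$ is strictly increasing and, for $t\le t'\le\beta$,
\begin{equation}\label{eq:int}
(1-E)(t'-t)\le\frac1{\chi(t)}-\frac1{\chi(t')}\le t'-t,\qquad
\frac{\chi(t')}{\chi(t)}\le\Big(\frac{\xi(t')}{\xi(t)}\Big)^{\frac2{1-2E}}.
\end{equation}
In particular, $(\beta-t)\chi(t)\le2$ and $\beta\le2$.
\end{Lem}

\begin{proof}
Variances add under convolution of even functions, and $m_2(G)\le m_2(F)$. Therefore $\|S\|_1\le\chi^2\|H\|_1$ and $m_2(S)\le\chi^2(2\xi^2\|H\|_1+m_2(H))$, which bounds $\theta_0$ and $\theta_2$. The zeroth and second moments of $\partial_tF=F*F-S$ give $\partial_t\chi=(1-\theta_0)\chi^2$ and $\partial_t(\chi\xi^2)=(2-\theta_2)\chi^2\xi^2$. This is \eqref{eq:flow}, and \eqref{eq:int} follows by integration.
\end{proof}

\subsection{Regularity of the effective random walk}

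\begin{Lem}\label{lem:reg}
We have $\sum_xf(x)\cosh(c_0x_1/2\xi)\le\frac54$. The same bound holds for $g=G_t/\chi(t)$ in place of $f$.
\end{Lem}

\begin{proof}
Let $M_n=\sum_xx_1^{2n}F(x)/(2n)!$ and $v_n=M_n/(\chi\xi^{2n})$. Odd moments vanish, so $\partial_tF\le F*F$ gives $\partial_tM_n\le\sum_{j=0}^nM_jM_{n-j}$. With \eqref{eq:flow}, for $n\ge2$,
\[
\dot v_n\le\big[2-(1-E)-n(1-2E)\big]v_n+\sum_{j=1}^{n-1}v_jv_{n-j}\le-\frac n4v_n+\sum_{j=1}^{n-1}v_jv_{n-j}.
\]
Let $L=2/c_0^2$. We show by induction that $v_n\le L^n/4$. This is true for $v_1=1/(2d)$. At $t=0$ we have $v_n\le(R/\sigma)^{2n}/(2n)!\le L^n/4$. The induction hypothesis gives $\dot v_n\le-\frac n4v_n+\frac n{16}L^n$, and the claim follows. The sum in the lemma is thus
\[
1+\sum_{n\ge1}v_n(c_0/2)^{2n}\le1+\frac14\sum_{n\ge1}2^{-n}=\frac54.
\]
Finally, the moment generating function of $f$ is that of $g$ times that of $J$, and the last of these is at least $1$.
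\end{proof}

\subsection{Return probability of the effective random walk}

For $k$ in the torus $\mathbb T^d=(\mathbb R/2\pi\Z)^d$, let
\[
u=u_t(k)=1-\hat f(k)=\sum_xf(x)(1-\cos k\cdot x).
\]

\begin{Lem}\label{lem:level}
The set $\mathcal U_t=\{k\in\mathbb T^d:u_t(k)<\frac1{32}\}$ has measure at most $C\xi(t)^{-d}$.
\end{Lem}

\begin{proof}
Let $y=\xi^2|k|_2^2/(2d)$, so that $0\le u\le y$. We multiply $\partial_tF=F*F-S$ by $1-\cos k\cdot x$ and sum over $x$. With \eqref{eq:flow}, the result is
\begin{equation}\label{eq:udot}
\dot u=u(1-u)+\theta_0u-\phi,\qquad \phi=\frac1{\chi^2}\sum_xS(x)(1-\cos k\cdot x)\le(2E)\wedge(\theta_2y).
\end{equation}
At $u=\frac1{32}$ and at $u=\frac18$ we have $u(1-u)>\frac2{100}$, so $\dot u>0$. Hence, once $u$ is at or above one of these two levels, it stays so. In particular $\mathcal U_t\subset\mathcal U_0$.

\emph{Low frequencies.} We claim that there is $\kappa\in(0,1]$ such that
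\begin{equation}\label{eq:low}
|k|_2\le\kappa/\sigma\ \text{ and }\ u_t(k)<\tfrac18\quad\Longrightarrow\quad|k|_2\le\sqrt d/\xi(t).
\end{equation}
Let $0<|k|_2\le\kappa/\sigma$ and $v=1-u/y\in[0,1]$. At $t=0$, $y_0\le\kappa^2/(2d)<\frac14$. Taylor's formula for the cosine and $R\le\sigma/c_0$ give $v_0\le Cy_0$. By \eqref{eq:flow} and \eqref{eq:udot},
\[
\dot v\le\frac{u^2}y+\theta_2v\le y+2Ev,\qquad\dot y\ge(1-2E)y.
\]
Gronwall's lemma gives $v\le v_0e^{2E\tau}+y/(1-4E)$. While $y\le\frac14$, we have $y_0e^{(1-2E)\tau}\le1$ and hence $e^{2E\tau}\le y_0^{-1/2}$. So $v\le C\kappa+0.27\le\frac12$ if $\kappa$ is small enough. Therefore $u\ge\frac18$ when $y$ reaches $\frac14$, and at all later times. This proves \eqref{eq:low}.

\emph{Counting.} Since $1-\cos(a\pm b)\le2(1-\cos a)+2(1-\cos b)$, we have
\begin{equation}\label{eq:subadd}
u(k\pm k')\le2u(k)+2u(k').
\end{equation}
Let $k_1,\dots,k_N$ be a maximal set of points of $\mathcal U_t$ with mutual distances greater than $\kappa/\sigma$. Each $k\in\mathcal U_t$ is within distance $\kappa/\sigma$ of some $k_i$, and $u_t(k-k_i)<\frac18$ by \eqref{eq:subadd}. By \eqref{eq:low}, $\mathcal U_t$ is covered by $N$ balls of radius $\sqrt d/\xi(t)$.

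It remains to bound $N$. The balls of radius $\kappa/2\sigma$ around the $k_i$ are disjoint. As $k_i\in\mathcal U_0$, \eqref{eq:subadd} gives $1-\hat J\le\frac1{16}+\frac{\kappa^2}{4d}\le\frac12$ on them. By Parseval's identity, $cN\sigma^{-d}\le\sum_xJ_x^2\le C\sigma^{-d}$.
\end{proof}

\begin{Prop}\label{prop:return}
For $p=50d$, we have $\|f^{*p}\|_\infty\le C\xi^{-d}$.
\end{Prop}

\begin{proof}
As $p$ is even, $\hat f^p\ge0$ and $\|f^{*p}\|_\infty=f^{*p}(0)$. Let $v=\xi^df^{*p}(0)$. Outside $\mathcal U_t$ we have $\hat f\le\frac{31}{32}$, so Lemma~\ref{lem:level} gives
\[
\xi^df^{*(p+1)}(0)=\xi^d\int_{\mathbb T^d}\hat f(k)^{p+1}\frac{\D k}{(2\pi)^d}\le\frac{31}{32}v+C.
\]
Also $\partial_tF^{*p}\le pF^{*(p+1)}$. With \eqref{eq:flow}, we obtain
\[
\dot v\le\Big[\frac{31}{32}p-(1-E)p+\frac d2(1+E)\Big]v+Cp\le-\frac d2v+Cp.
\]
Since $v(0)\le\sigma^d\max_xJ_x\le C$, the function $v$ is bounded.
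\end{proof}

\subsection{From convolution powers to the two-point function}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Let $Q_{j,t}=G_t*F_t^{*j}$. Then $Q_{j,0}=J^{*j}$, and $\partial_tQ_{j,t}\le(j+1)Q_{j+1,t}$ by \eqref{I1p}. Induction on $N\ge1$ gives
\begin{equation}\label{eq:taylor}
G_\beta\le\delta_0+\sum_{j=1}^{N-1}\beta^jJ^{*j}+N\int_0^\beta(\beta-t)^{N-1}Q_{N,t}\,\D t.
\end{equation}
We take $N=2p$. For $1\le j\le N$, $J^{*j}$ is at most $C\sigma^{-d}$ and is supported in $\{|x|\le NR\}$. The finite sum is therefore bounded by the right-hand side of \eqref{eq:main}.

Now $Q_{N,t}=\chi^{N+1}(g*f^{*p})*f^{*p}$. Each of the two probability distributions $g*f^{*p}$ and $f^{*p}$ is bounded by $C\xi^{-d}$, by Proposition~\ref{prop:return}. Each gives mass at most $Ce^{-c_0|x|/4\xi}$ to $\{z:|z|\ge|x|/2\}$, by Lemma~\ref{lem:reg} and Markov's inequality. If $z+z'=x$, then $|z|\vee|z'|\ge|x|/2$. So, with $c=c_0/8$,
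\[
Q_{N,t}(x)\le C\chi(t)^{N+1}\xi(t)^{-d}e^{-2c|x|/\xi(t)}.
\]
We use $(\beta-t)\chi(t)\le2$ and change variables to $r=\xi(t)$, for which $\chi\,\D t\le3\,\D r/r$ by \eqref{eq:flow}. The last term of \eqref{eq:taylor} is then at most
\begin{equation}\label{eq:scales}
C\int_\sigma^{\xi(\beta)}\frac{\chi_\beta[r]}{r^d}e^{-2c|x|/r}\frac{\D r}r.
\end{equation}
By \eqref{eq:int}, $\chi_\beta[r]\le\chi_\beta[\jx](1\vee r/\jx)^{5/2}$. For $r\in[\sigma,\xi(\beta)]$, we have $e^{-2c|x|/r}\le Ce^{-c|x|/\xi(\beta)}e^{-c\jx/r}$. With $r=\jx w$, \eqref{eq:scales} is at most
\[
C\frac{\chi_\beta[\jx]}{\jx^d}e^{-c|x|/\xi(\beta)}\int_0^\infty(1\vee w)^{5/2}w^{-d}e^{-c/w}\frac{\D w}w.
\]
The integral is finite because $d\ge3$. This proves \eqref{eq:main} for $G_\beta$. For $F_\beta$, we convolve \eqref{eq:taylor} with $J$, which replaces $g$ by $f$ in the argument.

For \eqref{eq:converse}, choose $t\le\beta$ with $\xi(t)=r$, and let $X$ have law $f$. Then $\mathbb E|X|_2^2=r^2$, and $\mathbb E|X|_2^4\le Cr^4$ by Lemma~\ref{lem:reg}. The Paley--Zygmund and Chebyshev inequalities give $\mathbb P[r/2\le|X|_2\le Cr]\ge c$ for suitable constants. This annulus has $O(r^d)$ points, and $F_\beta\ge F_t=\chi_\beta[r]f$.
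\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:main}}]
By \eqref{eq:int}, $\chi_\beta[r]\le(r/\sigma)^{2/(1-2E)}\le(r/\sigma)^{2+5E}$, which gives (i).

In (ii), $\beta_c\le2$ by Lemma~\ref{lem:int}. Condition (c) gives $\chi_\beta[r]\le Cr^2$, and hence (a). Letting $\beta\uparrow\beta_c$ in (a) gives (b). Finally, by Chebyshev's inequality, at least half of the mass of $G_\beta$ lies in $\{|x|_2\le\sqrt2\,\xi(\beta)\}$. Since $G_\beta\le G_{\beta_c}$, (b) implies (c).
\end{proof}

\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

\subsection{The family}

Let $\alpha=\delta/200$ and $\gamma=1+\alpha$. For $n\ge0$, define
\[
a_n=\prod_{l=1}^n\Big(1+\frac\alpha l\Big),\qquad b_n=\sum_{i<n}a_i=\frac{na_n}\gamma.
\]
Thus $\sum_na_nz^n=(1-z)^{-1-\alpha}$ and $a_n\ge(n+1)^\alpha$. Set $\beta_c=\gamma^2$ and $s=\beta/\beta_c$, and define
\begin{equation}\label{eq:family}
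G_\beta=\sum_{n\ge0}w_n(\beta)J^{*n},\qquad w_0=1,\qquad w_n(\beta)=\gamma a_ns^{b_n}\quad(n\ge1).
\end{equation}
Note that $w_1(\beta)=\beta$. Since $b_n\ge n$, $a_n$ grows polynomially and $J$ has finite range, $G\in\mathcal G$. Clearly $\chi(\beta_c)=\infty$. We verify Assumption~I coefficient by coefficient, and write $*$ also for the convolution of sequences.

\begin{Lem}\label{lem:ab}
For $n\ge1$, the ratio $r_n=a_nb_n/(a*a)_{n-1}$ lies in $[\gamma,\gamma^2]$. For $n\ge2$ and $i+j=n-1$,
\[
0\le\Delta_{ij}:=b_n-1-b_i-b_j\le12\alpha(b_i+b_j).
\]
\end{Lem}

\begin{proof}
The generating function of $a*a$ is $(1-z)^{-2-2\alpha}$. Hence $r_1=\gamma$ and
\[
\frac{r_{n+1}}{r_n}=\frac{(n+1+\alpha)^2}{(n+1)(n+1+2\alpha)}\in\Big[1,1+\frac{\alpha^2}{(n+1)^2}\Big].
\]
So $\gamma\le r_n\le\gamma e^{\alpha^2}\le\gamma^2$.

As $(a_l)$ increases, $b_n-b_j=a_j+\dots+a_{j+i}\ge1+b_i$, so $\Delta_{ij}\ge0$. Next, $a_n-a_i\le a_n\log(a_n/a_i)\le\alpha na_n/(i+1)$. Therefore
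\[
\gamma\Delta_{ij}=i(a_n-a_i)+j(a_n-a_j)+(a_n-\gamma)\le3\alpha na_n,
\]
that is, $\Delta_{ij}\le3\alpha b_n$. In particular $\Delta_{ij}\le b_n/2$, and so $b_n\le2(1+b_i+b_j)\le4(b_i+b_j)$.
\end{proof}

\subsection{Verification of Assumption~I}

\begin{proof}[Proof of \eqref{I1}]
It suffices to show that, for $\beta'<\beta$ and $n\ge1$,
\begin{equation}\label{eq:coef}
w_n(\beta)-w_n(\beta')\le(\beta-\beta')\sum_{i+j=n-1}w_i(\beta')w_j(\beta).
\end{equation}
Equality holds for $n=1$. Let $n\ge2$ and $q=\beta'/\beta$. Since $a_i\ge1$,
\[
1-q^{b_n}=\sum_{i<n}q^{b_i}(1-q^{a_i})\le(1-q)\sum_{i<n}a_iq^{b_i}.
\]
So the left-hand side of \eqref{eq:coef} is at most $\gamma(1-q)s^{b_n}a_n\sum_{i<n}a_iq^{b_i}$.

On the right-hand side, $\beta-\beta'=\beta_cs(1-q)$, at least one of $i,j$ is positive, and $1+b_i+b_j\le b_n$. That side is therefore at least $\gamma(1-q)s^{b_n}\beta_c\sum_{i<n}a_ia_{n-1-i}q^{b_i}$. Both $a_{n-1-i}$ and $q^{b_i}$ are non-increasing in $i$. Chebyshev's sum inequality with weights $a_i$ gives
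\[
\sum_{i<n}a_ia_{n-1-i}q^{b_i}\ge\frac{(a*a)_{n-1}}{b_n}\sum_{i<n}a_iq^{b_i}=\frac{a_n}{r_n}\sum_{i<n}a_iq^{b_i}.
\]
Since $r_n\le\beta_c$, \eqref{eq:coef} follows.
\end{proof}

\begin{proof}[Proof of \eqref{I2}]
Let $L=\log(1/s)$. We take $H_0=0$ and
\begin{equation}\label{eq:Hcounter}
H_\beta=2\alpha sJ+28\alpha\beta L\,J*F_\beta.
\end{equation}
This is continuous at $\beta=0$, where \eqref{I2} holds because $\partial_\beta G_\beta|_{\beta=0}=J$. Let $\beta>0$ and $n\ge2$. Since $r_n\ge\gamma$,
\[
\partial_\beta w_n=\frac{r_n}\gamma(a*a)_{n-1}s^{b_n-1}\ge\sum_{i+j=n-1}w_iw_j\,\gamma^{-2}s^{\Delta_{ij}}.
\]
By Lemma~\ref{lem:ab}, $1-s\le L$ and $b_i+b_j\ge1$,
\[
1-\gamma^{-2}s^{\Delta_{ij}}\le2\alpha+L\Delta_{ij}\le2\alpha s+14\alpha L(b_i+b_j).
\]
Also $b_iw_i=\beta\partial_\beta w_i\le\beta(w*w)_{i-1}$ for $i\ge1$, by \eqref{eq:coef}. Hence
\[
(w*w)_{n-1}-\partial_\beta w_n\le2\alpha s(w*w)_{n-1}+28\alpha\beta L(w*w*w)_{n-2}.
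\]
For $n=1$ the left-hand side vanishes. Multiplying by $J^{*n}$ and summing gives \eqref{I2}.
\end{proof}

\subsection{The error term and the exponents}

Since $a_n\le\gamma a_{n-1}=\gamma(b_n-b_{n-1})$, comparison with an integral gives
\begin{equation}\label{eq:chicounter}
\chi(\beta)\le1+\gamma^2\sum_{n\ge1}(b_n-b_{n-1})e^{-Lb_n}\le1+\gamma^2/L.
\end{equation}
So $\beta L\chi\le\gamma^4e^{-L}(1+L)\le2$. By \eqref{eq:Hcounter} and $\sigma\le\xi$, we obtain $\|H_\beta\|_1\le58\alpha$ and $m_2(H_\beta)\le114\alpha\xi^2$. Thus $E_*\le172\alpha<\delta$.

For $n\le r^2/2\sigma^2$, the distribution $J^{*n}$ gives mass at least $\frac12$ to $\{|x|_2\le r\}$. Therefore
\[
\sum_{|x|_2\le r}G_{\beta_c}(x)\ge\frac12\sum_{0\le n\le r^2/2\sigma^2}(n+1)^\alpha\ge c\Big(\frac r\sigma\Big)^{2+2\alpha}.
\]
On the other hand, \eqref{eq:Beps} for all $\beta<\beta_c$ would bound this sum by $Cr^{2+\varepsilon}$, which is impossible if $\varepsilon<2\alpha=\delta/100$.

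Finally, $\xi^2/\sigma^2=1+\sum_nnw_n/\chi$. By Jensen's inequality, $n^\gamma\le\gamma b_n$ and $\partial_\beta\chi\le\chi^2$,
\[
\Big(\sum_n\frac{nw_n}\chi\Big)^\gamma\le\gamma\sum_n\frac{b_nw_n}\chi=\gamma\beta\frac{\partial_\beta\chi}\chi\le C\chi.
\]
By \eqref{eq:chicounter}, $\chi\le C/(\beta_c-\beta)$. This gives the bound on $\xi$ and proves Theorem~\ref{thm:counter}.\qed

\section{Proof of Theorem~\ref{thm:walk}}\label{sec:walk}

Constants now depend only on $(d,c_0,K)$ unless stated otherwise. Let $q$ be $d-2-\frac1{20}$ or $d-2$, and define
\begin{equation}\label{eq:h}
h(x)=\frac1{\sigma^d}\Big(\frac\sigma{\jx}\Big)^q,\qquad\bar h=\delta_0+h,\qquad\omega=\delta_0+\sigma^dh^2.
\end{equation}
Since $d\ge5$, we have $2q>d$ and $3q>d+2$. Note that $h\bar h=\sigma^{-d}\omega$. For the first value of $q$, Corollary~\ref{cor:main}(i) gives
\begin{equation}\label{eq:apriori}
G_\beta\le\delta_0+Ch\qquad(\beta<\beta_c).
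\end{equation}

\begin{Prop}\label{prop:D}
Suppose that \eqref{eq:apriori} holds and that $\sigma$ is large enough. For each $\beta\in(0,\beta_c)$, there are $\pi\in[\frac12,2]$ and a symmetric function $\Sigma$ with $|\Sigma|\le C\sigma^dh^3$, such that
\[
D*G_\beta=\delta_0,\qquad\text{where }D=\pi^{-1}\delta_0-\beta J-\Sigma.
\]
\end{Prop}

\subsection{The expansion}

Fix $\beta$, and one pair $(\Lambda,Z)=(\Lambda_m,Z_m)$ with $0\in\Lambda$. An \emph{excursion} from $z$ is a walk $(\gamma_0=z,\gamma_1,\dots,\gamma_n)$ in $\Lambda$, with $n\ge0$, together with holding times $s_1,\dots,s_n$. There is no holding time at $\gamma_0$. Let $\ell_i=\sum_{j=1}^is_j\be_{\gamma_j}$. The weight of the excursion in the environment $\bt$ is
\[
\prod_{i=1}^n\beta J_{\gamma_i-\gamma_{i-1}}\,\rho_{\gamma_i}^{\bt+\ell_{i-1}}(s_i)\,\D s_i.
\]
The factors after the $i$th form the weight of an excursion from $\gamma_i$ in the environment $\bt+\ell_i$. The total weight of the excursions from $z$ to $y$ is
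\[
\Gamma^\bt(z,y)=\delta_0(y-z)+\sum_{v\in\Lambda}\beta J_{v-z}G^\bt(v,y).
\]
By \eqref{W1}, \eqref{eq:apriori} and Lemma~\ref{lem:conv}(i), uniformly in $\bt$,
\begin{equation}\label{eq:Gamma}
\Gamma^\bt(z,y)\le\delta_0(y-z)+Ch(y-z),\qquad\sum_{v\in\Lambda}\Gamma^\bt(z,v)\beta J_{y-v}\le Ch(y-z).
\end{equation}
Likewise $W_\beta\le C\omega$.

For a bounded measurable function $\Phi$ on $\Lambda\times[0,\infty)^\Lambda$, define
\begin{multline}\label{eq:K}
(\cK\Phi)(z,\bt)=\sum_{n\ge1}\sum_{\gamma:\,\gamma_0=z}\ \prod_{i=1}^n\beta J_{\gamma_i-\gamma_{i-1}}\int\prod_{i=1}^{n-1}\rho_{\gamma_i}^{\bt+\ell_{i-1}}(s_i)\\
\times\Big[\rho_{\gamma_n}^{\bt+\ell_{n-1}}(s_n)-\rho_{\gamma_n}^{\ell_{n-1}}(s_n)\Big]\Phi(\gamma_n,\ell_n)\,\D s_1\cdots\D s_n.
\end{multline}
Let $|\cK|$ be the same operator with the bracket replaced by its absolute value. For $x\in\Lambda$, let
\[
\mathbf 1_x(z,\bt)=\delta_0(x-z),\qquad\Omega_x(z,\bt)=h(x-z)\sum_{a:\,t_a>0}\omega(x-a).
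\]

\begin{Lem}\label{lem:K}
We have $|\cK|\mathbf 1_x\le C\Omega_x$ and $|\cK|\Omega_x\le C\sigma^{-d}\Omega_x$.
\end{Lem}

\begin{proof}
By \eqref{W2}, the integral over $s_n$ of the absolute value of the bracket is at most $C\sum_{a:t_a>0}\omega(\gamma_n-a)$. What remains is the weight of an excursion from $z$ followed by a single step to $\gamma_n$. The first bound now follows from \eqref{eq:Gamma}.

For the second bound, we use
\[
\Omega_x(\gamma_n,\ell_n)\le h(x-\gamma_n)\sum_{i=1}^n\omega(x-\gamma_i).
\]
The right-hand side does not depend on $s_n$, so we can integrate over $s_n$ as before. Fix $v,z'\in\Lambda$, and sum the remaining weight over all $n$, $\gamma$ and $1\le i\le n$ with $\gamma_i=v$ and $\gamma_n=z'$. By \eqref{eq:Gamma}, the terms with $i=n$ contribute at most $Ch(v-z)\delta_0(z'-v)$. If $i<n$, we cut after the $i$th holding time. The second piece is an excursion from $v$ followed by a step to $z'$, and contributes at most $Ch(z'-v)$ in any environment. The first piece is an excursion of positive length from $z$ to $v$, and contributes at most $Ch(v-z)$. Hence
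\[
(|\cK|\Omega_x)(z,\bt)\le C\sum_{a:\,t_a>0}\sum_{z'}\omega(z'-a)h(x-z')\sum_vh(v-z)\bar h(z'-v)\omega(x-v).
\]
By Lemma~\ref{lem:conv}(iii), the sum over $v$ is at most $Ch(x-z)\bar h(x-z')$. Since $h\bar h=\sigma^{-d}\omega$ and $\omega*\omega\le C\omega$, the second bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:D}}]
Fix $y\in\Lambda$, and let $\Phi(z,\bt)=\Gamma^\bt(z,y)$ and $\Phi_0(z,\bt)=\Gamma^\bo(z,y)$. For each excursion from $z$ to $y$, we apply the identity
\[
\prod_iU_i-\prod_iV_i=\sum_n\Big(\prod_{i<n}U_i\Big)(U_n-V_n)\Big(\prod_{i>n}V_i\Big)
\]
with $U_i=\rho_{\gamma_i}^{\bt+\ell_{i-1}}(s_i)$ and $V_i=\rho_{\gamma_i}^{\ell_{i-1}}(s_i)$. The factors with $i>n$ belong to an excursion from $\gamma_n$ in the environment $\ell_n$. Summation gives
\[
\Phi=\Phi_0+\cK\Phi.
\]
The sums converge absolutely by Lemma~\ref{lem:K}, because $\Phi$ is bounded and $\Lambda$ is finite. That lemma also gives $|\cK|^N\mathbf 1_x\le C(C\sigma^{-d})^{N-1}\Omega_x$ for $N\ge1$. For large $\sigma$ we therefore have $\cK^N\Phi\to0$, and
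\[
\Phi=\sum_{N\ge0}\cK^N\Phi_0=\sum_{x\in\Lambda}\Gamma^\bo(x,y)\sum_{N\ge0}\cK^N\mathbf 1_x.
\]
By \eqref{eq:Gt}, $G^\bo(0,y)=\int_0^\infty\rho_0^\bo(s)\Phi(0,s\be_0)\,\D s$. Consequently
\begin{equation}\label{eq:finiteexp}
G^\bo(0,y)=\sum_{x\in\Lambda}\Pi_m(x)\Gamma^\bo(x,y),\qquad\Pi_m(x)=\sum_{N\ge0}\int_0^\infty\rho_0^\bo(s)(\cK^N\mathbf 1_x)(0,s\be_0)\,\D s.
\end{equation}
Since $\int\rho_0^\bo\le G^\bo(0,0)\le C$, we have $|\Pi_m|\le C\delta_0+Ch\omega\le C\delta_0+C\sigma^dh^3$.

Along a subsequence, $\Pi_m$ converges pointwise to a function $\Pi$ that obeys the same bound. Dominated convergence in \eqref{eq:finiteexp} gives
\begin{equation}\label{eq:Pi}
G_\beta=\Pi*(\delta_0+\beta F_\beta).
\end{equation}
After averaging over the lattice symmetries, we may assume that $\Pi$ is symmetric. Evaluating \eqref{eq:Pi} at $0$, and using $1\le G_\beta(0)\le1+C\sigma^{-d}$ and $F_\beta\le C\sigma^{-d}$, we find that $\pi:=\Pi(0)=1+O(\sigma^{-d})$.

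Write $\Pi=\pi(\delta_0-\Pi')$, so that $|\Pi'|\le C\sigma^dh^3$. By Lemma~\ref{lem:conv}(ii), $|\Pi'|^{*N}\le C(C\sigma^{-d})^{N-1}\sigma^dh^3$. The Neumann series shows that $\Pi$ has a convolution inverse $\pi^{-1}\delta_0-\Sigma$, with $\Sigma$ symmetric and $|\Sigma|\le C\sigma^dh^3$. Convolving \eqref{eq:Pi} with this inverse completes the proof.
\end{proof}

\subsection{The near-critical bound}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:walk}(i)}]
We apply Proposition~\ref{prop:D} with $q=d-2-\frac1{20}$. Since $3q>d+2$,
\begin{equation}\label{eq:Sigma}
\|\Sigma\|_1\le C\sigma^{-d},\qquad m_2(|\Sigma|)\le C\sigma^{2-d}.
\end{equation}
The zeroth and second moments of $D*G_\beta=\delta_0$ give
\begin{equation}\label{eq:Dmoments}
\hat D(0)=\frac1\chi,\qquad\frac{m_2(G_\beta)}{\chi^2}=-m_2(D)=\beta\sigma^2+m_2(\Sigma).
\end{equation}
Now $\xi^2=\sigma^2+m_2(G_\beta)/\chi$, and $1\le\beta+1/\chi\le1+2E_*$ by \eqref{eq:int}. Hence
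\begin{equation}\label{eq:ratio}
\frac{\xi^2}{\sigma^2\chi}=\frac1\chi+\beta+O(\sigma^{-d})=1+O(E_*+\sigma^{-d}),
\end{equation}
and this ratio lies in $[\frac12,2]$ for large $\sigma$. Letting $t'\uparrow\beta_c$ in \eqref{eq:int} gives $1\le(\beta_c-\beta)\chi\le(1-E_*)^{-1}$. The bounds on $\xi$ follow. Also $\chi_\beta[r]\le2r^2/\sigma^2$, so Theorem~\ref{thm:main} gives the bound on $G_\beta$.
\end{proof}

\subsection{Asymptotics}

We use the following result, together with the classical estimate $\mathbb S_1(x)=a_d|x|_2^{2-d}+O(|x|^{-d})$.

\begin{Thm}[{Liu and Slade \cite[Theorem~1.2]{LS24}}]\label{thm:LS}
Let $d>2$, $K_1,K_2>0$ and $\varrho>\frac{d-8}2\vee0$. Let $D$ be symmetric and suppose that, for $x\in\Z^d$ and $k\in(-\pi,\pi]^d$,
\[
|D(x)|\le K_1(1\vee|x|_2)^{-(d+2+\varrho)},\qquad\hat D(0)\ge0,\qquad\hat D(k)-\hat D(0)\ge K_2|k|_2^2.
\]
Let $B=(\hat D(0)-m_2(D))^{-1}$ and $\zeta=1-B\hat D(0)$. For every $s<2\wedge(\varrho-(\frac{d-8}2\vee0))$, the inverse Fourier transform of $1/\hat D$ equals
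\[
B\,\mathbb S_\zeta(x)+O\big((1\vee|x|_2)^{-(d-2+s)}\big),
\]
with a constant depending only on $d,K_1,K_2,\varrho,s$.
\end{Thm}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:walk}(ii)}]
By part (i), \eqref{eq:apriori} holds with $q=d-2$, and we apply Proposition~\ref{prop:D} again. The function $D$ obeys the decay hypothesis of Theorem~\ref{thm:LS} with $\varrho=2d-8$, uniformly in $\beta$. This value of $\varrho$ permits every $s<2$. For $\beta\ge\frac12$, \eqref{eq:aper} and \eqref{eq:Sigma} give
\[
\hat D(k)-\hat D(0)=\beta(1-\hat J(k))+\hat\Sigma(0)-\hat\Sigma(k)\ge\Big(\frac{c_0}2-C\sigma^{-d}\Big)(\sigma^2|k|_2^2\wedge1).
\]
So Theorem~\ref{thm:LS} applies uniformly in $\beta\in[\frac12,\beta_c)$ when $\sigma$ is large. By \eqref{eq:Dmoments}, $B=A_\beta$ and $\zeta=\zeta_\beta$. Since $\hat G_\beta=1/\hat D$, this proves \eqref{eq:scaling}.

As $\beta\uparrow\beta_c$, $\xi_2^2=\xi^2-\sigma^2\to\infty$, so $\zeta_\beta\to1$. By \eqref{eq:ratio}, $A_\beta$ stays bounded and each of its limit points $A$ equals $\sigma^{-2}(1+O(E_*+\sigma^{-d}))$. Passing to the limit in \eqref{eq:scaling} gives \eqref{eq:critical} for every such $A$. As \eqref{eq:critical} determines $A$, there is only one limit point.
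\end{proof}

\section{Applications}\label{sec:app}

\subsection{The models}

Let $J$ be uniform on $\{x:0<|x|\le R\}$. It is admissible and obeys \eqref{eq:aper} with a constant $c_0$ that depends only on $d$; see \cite[Appendix~A]{HS02}. In each model, $\beta_c=\inf\{\beta:\chi(\beta)=\infty\}$.

\paragraph{Continuous-time weakly self-avoiding walk.} Given $\lambda>0$, let $\vartheta=\int_0^\infty e^{-s-\lambda s^2}\D s$ and
\[
Z(\bt)=\exp\Big(-\sum_x\big(\vartheta t_x+\lambda\vartheta^2t_x^2\big)\Big).
\]
Then $G_\beta(x)$ is given by \eqref{eq:Gt} for walks from $0$ to $x$, with $\Lambda=\Z^d$ and $\bt=\bo$. The rescaling of time by $\vartheta$ ensures that $G_0=\delta_0$.

\paragraph{Spin models.} Let $n\in\{1,2\}$, $\lambda>0$, $\mu\in\mathbb R$ and $V(r)=\frac14\lambda r^2+\frac12\mu r$. For finite $\Lambda$ and couplings $0\le b_{xy}=b_{yx}\le\beta J_{y-x}$, define
\begin{equation}\label{eq:Zspin}
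Z_b(\bt)=\int_{(\mathbb R^n)^\Lambda}\exp\Big(\sum_{\{x,y\}\subset\Lambda}b_{xy}\,\varphi_x\cdot\varphi_y-\sum_{x\in\Lambda}V(|\varphi_x|_2^2+2t_x)\Big)\D\varphi.
\end{equation}
Let $G_b^\bt(x,y)$ be the expectation of $\varphi_x^1\varphi_y^1$ in the corresponding probability measure. The two-point function $G_\beta(y-x)$ of the $|\varphi|^4$ model is the increasing limit of $G_{\beta J}^\bo(x,y)$ as $\Lambda\uparrow\Z^d$. After rescaling $\varphi$, which changes $\lambda$, $\mu$ and $\beta$, we may assume that $G_0=\delta_0$. The Ising ($n=1$) and XY ($n=2$) models are defined in the same way, with the uniform distribution on the sphere of radius $\sqrt n$ as single-spin law.

\medskip
We take the following input from \cite[Sections~1.3.1 and~6, and Remark~1.8]{DMPS}.

\begin{Prop}[\cite{DMPS}]\label{prop:input}
Let $d>4$, and fix one of these models and its parameters. If $R$ is large enough, then $G\in\mathcal G$, Assumption~\textup{I} holds, $\chi(\beta_c)=\infty$, and $E_*=O(R^{-d})$.
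\end{Prop}

For large $R$, Section~\ref{sec:main} then gives $\beta_c\le2$ and $G_\beta(0)\le C(d)$. To prove Theorem~\ref{thm:models}, it remains to verify Assumption~W with a constant $K$ that is independent of $R$. We take $\Lambda_m=[-m,m]^d\cap\Z^d$.

\subsection{Verification of Assumption~W: the self-avoiding walk}

Here $\rho_z^\bt(s)=\exp(-\vartheta s-\lambda\vartheta^2(s^2+2st_z))$. This depends on $\bt$ only through $t_z$, and decreases in $t_z$. Hence $G^\bt\le G^\bo\le G_\beta$, and $G^\bo\to G_\beta$ by monotone convergence. The left-hand side of \eqref{W2} vanishes if $t_z=0$, and is always at most $\int\rho_z^\bo=1$. So we can take $K=1$.

\subsection{Verification of Assumption~W: spin models}

We use two classical facts about \eqref{eq:Zspin}.

First, by the random walk representation of Brydges, Fr\"ohlich and Spencer \cite{BFS82}, $G_b^\bt$ is given by \eqref{eq:Gt} with $Z=Z_b$ and with $b$ in place of $\beta J$.

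Second, by the Griffiths and Ginibre inequalities \cite{Gin70}, $\varphi_x\cdot\varphi_y$ and $\varphi_{x'}\cdot\varphi_{y'}$ have non-negative covariance for all $x,y,x',y'$. As $V(r+2t)=V(r)+\lambda tr+V(2t)$, it follows that $G_b^\bt(x,y)$ is non-decreasing in $b$ and non-increasing in $\bt$. Therefore, for every $\ell\in[0,\infty)^\Lambda$,
\begin{equation}\label{eq:mono}
\frac{\partial}{\partial b_{xy}}\log\frac{Z_b(\bt+\ell)}{Z_b(\bt)}=n\big[G_b^{\bt+\ell}(x,y)-G_b^\bt(x,y)\big]\le0.
\end{equation}

For the $|\varphi|^4$ model we take $Z_m=Z_{\beta J}$ on $\Lambda_m$. For the Ising and XY models we do the same with $\mu=-n\lambda$ and a large $\lambda=\lambda_m$, chosen as follows. As $\lambda\to\infty$, $G_{\beta J}^\bo$ converges to the Ising or XY two-point function on $\Lambda_m$, which is strictly positive and at most $G_\beta$. We choose $\lambda_m$ so that the ratio of the two lies in $[1-\frac1m,1+\frac1m]$ for all $x,y\in\Lambda_m$. In every case $G_{\beta J}^\bo\to G_\beta$, and by monotonicity
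\begin{equation}\label{eq:dom}
G_b^\bt(x,y)\le2G_\beta(y-x)\qquad\text{for all $\bt$ and all $b\le\beta J$.}
\end{equation}
This contains \eqref{W1}. The next lemma is the main step towards \eqref{W2}.

\begin{Lem}\label{lem:site}
For $a\ne z$, $v\in\Lambda$ and $s\ge0$,
\[
G_b^\bt(a,v)-G_b^{\bt+s\be_z}(a,v)\le2G_\beta(z-a)\,(\delta_0+2\beta F_\beta)(v-z).
\]
\end{Lem}

\begin{proof}
Let $b^z$ be obtained from $b$ by setting to zero all couplings at $z$. We split the walks in $G_b^\bt(a,v)$ according to whether they visit $z$.

By \eqref{eq:mono}, the weight of a walk that avoids $z$ can only increase when $b$ is replaced by $b^z$. Such walks therefore contribute at most
\[
G_{b^z}^\bt(a,v)=G_{b^z}^{\bt+s\be_z}(a,v)\le G_b^{\bt+s\be_z}(a,v),
\]
where the equality holds because the spin at $z$ is decoupled under $b^z$.

A walk that visits $z$ is cut after its first holding time there. By \eqref{eq:dom}, the second piece contributes at most $(\delta_0+2\beta F_\beta)(v-z)$ in any environment, and the first contributes at most $2G_\beta(z-a)$.
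\end{proof}

\begin{proof}[Proof of \eqref{W2}]
Write $\rho_{z,b}^\bt$ for the holding weight defined by $Z_b$. It is integrable, with
\begin{equation}\label{eq:rhoint}
\int_0^\infty\rho_{z,b}^\bt(s)\,\D s\le G_b^\bt(z,z)\le2G_\beta(0).
\end{equation}
If $t_z>0$, this already gives \eqref{W2}, since $W_\beta(0)\ge1$.

Suppose that $t_z=0$, and let $T=\{a:t_a>0\}$. For $r\in[0,1]$, let $b(r)$ be obtained from $\beta J$ by multiplying by $r$ the couplings of all edges that meet $T$. Under $b(0)$ the spins in $T$ are decoupled, and $z\notin T$, so
\[
\rho_{z,b(0)}^{\bt+\bt'}=\rho_{z,b(0)}^{\bt'}=:\rho^*.
\]
Let $\bt''$ be either $\bt'$ or $\bt+\bt'$. By \eqref{eq:mono}, Lemma~\ref{lem:site} and $n,\beta\le2$,
\begin{align*}
0\le-\partial_r\log\rho_{z,b(r)}^{\bt''}(s)&\le n\beta\sum_{a\in T}\sum_{v\in\Lambda}J_{v-a}\big[G_{b(r)}^{\bt''}(a,v)-G_{b(r)}^{\bt''+s\be_z}(a,v)\big]\\
&\le32\sum_{a\in T}W_\beta(z-a)=:X.
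\end{align*}
Integrating over $r$ shows that both $\rho_z^{\bt'}(s)$ and $\rho_z^{\bt+\bt'}(s)$ lie in $[e^{-X}\rho^*(s),\rho^*(s)]$. They therefore differ by at most $X\rho^*(s)$. With \eqref{eq:rhoint}, this gives \eqref{W2} with $K=64\sup_{\beta<\beta_c}G_\beta(0)\le C(d)$.
\end{proof}

Theorem~\ref{thm:models} now follows from Proposition~\ref{prop:input} and Theorem~\ref{thm:walk}.

\appendix
\section{Convolution estimates}\label{app}

\begin{Lem}\label{lem:conv}
Let $h,\bar h,\omega$ be given by \eqref{eq:h}, with $2q>d$. There is $C=C(d,c_0,q)$ such that:
\begin{enumerate}
\item[(i)] $J\le Ch$ and $J*h\le Ch$.
\item[(ii)] $h^j*h^j\le C\sigma^{-(j-1)d}h^j$ for $j=2,3$. Hence $\omega*\omega\le C\omega$ and $h^2*\omega\le Ch^2$.
\item[(iii)] For all $x,z,z'\in\Z^d$,
\[
\sum_vh(v-z)\bar h(z'-v)\omega(x-v)\le Ch(x-z)\bar h(x-z').
\]
\end{enumerate}
\end{Lem}

\begin{proof}
Part (i) holds because $J\le C\sigma^{-d}$, $J$ is supported in $\{|y|\le\sigma/c_0\}$, and $h(x-y)\le Ch(x)$ for such $y$.

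One of $\langle y\rangle$ and $\langle x-y\rangle$ is at least $\jx/2$, so
\begin{equation}\label{eq:peetre}
h(y)\wedge h(x-y)\le Ch(x).
\end{equation}
Since $\|h^j\|_1\le C\sigma^{-(j-1)d}$ for $j=2,3$, this gives (ii).

For (iii), write $\bar h=\delta_0+h$. The term $\delta_0$ contributes
\[
h(x-z)\delta_0(x-z')+\sigma^dh(z'-z)h(x-z')^2.
\]
By \eqref{eq:peetre} and $h\le\sigma^{-d}$, the second summand is at most $Ch(x-z)h(x-z')$. By the Cauchy--Schwarz inequality and (ii), the term $h$ contributes at most
\[
(h^2*\omega)(x-z)^{1/2}\,(h^2*\omega)(x-z')^{1/2}\le Ch(x-z)h(x-z').\qedhere
\]
\end{proof}

\end{document}
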